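\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bS}{\mathbf S}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\bsig}{\bm\sigma}

\begin{document}

\title{Total self-polarization of neutral fermions\\ in arbitrary external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The external fields in which a neutral spin $1/2$ particle with an anomalous magnetic moment has a state of total radiative self-polarization are determined in the quasi-classical description. No symmetry of the field and no solvability of the Bargmann--Michel--Telegdi equation is assumed. A general representation of these fields is obtained. For a finite superposition of monochromatic fields, the existence of the state is reduced to a finite algebraic test. If the highest harmonic of a periodic field is $N\omega$, the state exists if and only if $N$ successive passages to frames rotating with frequency $\omega$ give a static field with precession frequency at least $N\omega$. Among nonconstant plane waves with bounded spectrum, only the circularly polarized monochromatic wave polarizes the particle totally. Single-cycle plane-wave pulses are found for which the state exists at a discrete set of amplitudes.
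\end{abstract}

\section{Introduction}

The emission of photons by a neutral Dirac particle through its anomalous magnetic moment has been calculated from exact wave functions in a few external fields, notably a homogeneous magnetic field and a circularly polarized wave \cite{TBK,TBBM,Sk}. For an unpolarized particle the quasi-classical radiation power is known in an arbitrary field \cite{LP}.

Polarized particles were treated by Lobanov \cite{L}, who used spin wave functions associated with the Bargmann--Michel--Telegdi (BMT) equation. He defined a state of \emph{total self-polarization} as one from which no radiative spin flip occurs. For a field of constant strength that rotates uniformly in the rest frame, he showed that this state exists when the precession frequency in the rotating frame exceeds the rotation frequency, and that the polarization is partial when it is smaller. For a general field, the questions of whether the state exists and what its axis is were left open.

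The same problem arises for a periodically driven spin coupled to a reservoir. There the golden rule gives the transition rates once the Floquet states are known \cite{Bl,BHP}. Sufficient conditions for a Gibbs distribution over these states are given in \cite{SMM}, and the rotating field is solved for any spin in \cite{SSH}. In recent work on the stabilization of Floquet states by a cavity, the unwanted transition channel is closed for the rotating field \cite{Ri}, while for a linearly polarized drive it was found to compete with the wanted one \cite{MZP}. We know of no earlier determination of all the fields in which spontaneous spin flip from some state is absent.

The present paper gives such a determination. It uses three ideas from other work. A spin flip is described by a complex solution of the BMT equation, as in the theory of storage rings \cite{DK}. The absence of negative frequencies is expressed as analyticity in a half-plane, as in the theory of Lorentzian voltage pulses in conductors \cite{LLL,KKL}. A polynomial unit spinor is factorized by lowering its degree step by step, as in filter design and quantum signal processing \cite{V,Ha}. The main new step is the proof that, in a field with bounded spectrum, a wave function without negative frequencies has a bounded spectrum too, with a width fixed by the field.

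We adopt the approximation of \cite{L} and put $\hbar=c=1$. The magnetic energy and the frequencies of the field in the rest frame are small compared with the mass. Recoil is neglected, so the 4-velocity $u^\mu$ is constant, and emission is treated in the lowest order. Let $\bh(\tau)$ be the product of the magnetic moment $\mu_0$ and the rest-frame magnetic field at proper time $\tau$. \emph{Throughout, $\bh$ is continuous, bounded and not identically zero.} In the rest frame the spin wave function is a unit spinor $\psi=(a,b)^{\rm T}$ obeying
\begin{equation}\label{spin}
\dot\psi=i(\bh\cdot\bsig)\psi ,
\end{equation}
and $\bS=\psi^\dagger\bsig\psi$ obeys the BMT equation
\begin{equation}\label{bmt}
\dot\bS=2\,\bS\times\bh .
\end{equation}
The solution with opposite spin is $\tilde\psi=(-\bar b,\bar a)^{\rm T}$. The matrix with columns $\psi,\tilde\psi$ lies in $SU(2)$. Hence every continuously differentiable unit spinor solves (\ref{spin}) in exactly one field (cf.\ \cite{BGBL}), namely
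\begin{equation}\label{inv}
\bh=\im(\psi^\dagger\bsig\dot\psi).
\end{equation}

\section{General relations}

Consider the matrix element of the spin flip,
\begin{equation}\label{m}
\bmm=\bmm[\psi]=\tilde\psi^\dagger\bsig\psi
=\big(a^2-b^2,\;i(a^2+b^2),\;-2ab\big).
\end{equation}
It is a complex solution of (\ref{bmt}), and $\bmm[\tilde\psi]=-\overline{\bmm[\psi]}$. Scalar products of complex vectors will be bilinear, and $|\cdot|$ is the Hermitian norm. For arbitrary spinors,
\begin{equation}\label{mid}
|\bmm[\psi]|=\sqrt2\,|\psi|^2,\qquad
\bmm[\psi_1]\cdot\bmm[\psi_2]=-2(a_1b_2-a_2b_1)^2 .
\end{equation}
In particular $\bmm\cdot\bmm=0$.

For the transition $\bS\to-\bS$, the kernel $\tilde V_i\tilde V_f$ of \cite{L} equals $(\psi^\dagger(\tau')\psi(\tau))^2=\frac12\bmm(\tau)\cdot\bar\bmm(\tau')$. Equations (9) and (15) of \cite{L} therefore give the magnetic dipole probability
\begin{equation}\label{P}
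P_T=\frac{2\mu_0^2}{3\pi}\int_0^\infty k^3|\mathbf A_T(k)|^2dk,\qquad
\mathbf A_T(k)=\int w(\tau/T)\,\bmm(\tau)e^{ik\tau}d\tau ,
\end{equation}
where $k$ is the photon energy in the rest frame. To give the formula a meaning in any field, we have switched the coupling on and off with a smooth function $w$ of compact support, equal to $1$ on $[-1,1]$. We call $\psi$ a \emph{state of total self-polarization} if $P_T\to0$ as $T\to\infty$.

In a smooth periodic field, Floquet's theorem gives $\bmm=\sum\bmm_je^{i\lambda_j\tau}$ with distinct $\lambda_j$. The probabilities per unit laboratory time are then the usual golden-rule rates
\begin{equation}\label{W}
W_{\pm\bS\to\mp\bS}=\frac{4\mu_0^2}{3u^0}\sum_{\pm\lambda_j<0}|\lambda_j|^3|\bmm_j|^2 .
\end{equation}
Statement I below shows that in this case our definition is the condition $W_{\bS\to-\bS}=0$ of \cite{L}.

For a bounded function $f(\tau)=\int\hat f(\lambda)e^{i\lambda\tau}d\lambda$, the spectrum $\spec f$ is the support of the distribution $\hat f$. For a vector it is the union of the spectra of the components. Let $\cH$ be the class of bounded functions with $\spec f\subset[0,\infty)$. It contains bounded pointwise limits and bounded derivatives of its elements. If $f$ and $\bar f$ both lie in $\cH$, then $f$ is constant.

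A sequence $z_n$ in the upper half-plane will be called admissible if it has no finite limit point and $\sum\im z_n/(1+|z_n|^2)<\infty$. It may be finite or empty and may contain repetitions. We write $L_z(\tau)=\im z/|\tau-z|^2$. The following classical results will be used.

\begin{itemize}
\item[(F1)] $\cH$ is the algebra of boundary values of bounded holomorphic functions in $\im z>0$. If $f\in\cH$ is continuous, its extension is continuous in the closed half-plane. If $f\not\equiv0$, then $\int\log|f|\,(1+\tau^2)^{-1}d\tau>-\infty$, the zeros of $f$ satisfy the summability condition above, and division by the Blaschke product of any part of them leaves $f$ in $\cH$ \cite{G}.

\item[(F2)] On the real axis the Blaschke product of an admissible sequence is $e^{i\beta}$, with $\dot\beta=2\sum L_{z_n}$. For a continuous real $\phi$, one has $e^{i\phi}\in\cH$ if and only if $\dot\phi=\gamma+2\sum L_{z_n}$ with a constant $\gamma\ge0$ and an admissible sequence \cite{G}.

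\item[(F3)] A bounded $f$ has $\spec f\subset[-\Lambda,\Lambda]$ if and only if it extends to an entire function of exponential type at most $\Lambda$. In that case $|f(z)|\le e^{\Lambda|\im z|}\sup_{\mathbb R}|f|$ \cite{Ho,Le}.

\item[(F4)] (Hayman \cite{Hay}; see also \cite{Le}.) Let $f\in\cH$, $f\not\equiv0$, and $\nu=\min\spec f$. There is a set $E\subset[1,\infty)$ with $\int_Ed\rho/\rho<\infty$ such that
\[
\log|f(z)|=-\nu\im z+o(|z|)\qquad(|z|\to\infty,\ |z|\notin E),
\]
uniformly in $0<\arg z<\pi$.

\item[(F5)] (Titchmarsh; see \cite{Ho}.) Let $\wid f=\max\spec f-\min\spec f$. For nonzero bounded functions with bounded spectra, $\wid(fg)=\wid f+\wid g$.
\end{itemize}

In (F4), every interval $[\rho,(1+\varepsilon)\rho]$ with large $\rho$ contains a radius outside $E$. By the maximum principle, it is therefore enough to estimate the type of an entire function on circles with such radii.

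\medskip\noindent
\textbf{I.} \emph{A solution $\psi$ is a state of total self-polarization if and only if $\bmm[\psi]\in\cH$, and then $P_T=O(T^{-2})$. Up to a constant phase there is at most one such state. If $\bh$ is periodic or uniformly almost periodic and there is no such state, then $P_T\ge CT$ for all solutions and all large $T$, with a constant $C>0$.}
\medskip

If $P_T\to0$, then $\mathbf A_T\to0$ in $L^2$ on compact subsets of $k>0$. As distributions, $\mathbf A_T(k)\to2\pi\hat\bmm(-k)$. Hence $\bmm\in\cH$.

Conversely, let $\bmm\in\cH$ and $x=kT$. Then $\mathbf A_T=T\int w(t)\bmm(Tt)e^{ixt}dt$, and the spectrum of $\bmm(Tt)e^{ixt}$ lies in $[x,\infty)$. Take a Schwartz function $v$ with spectrum in $[-\frac12,\frac12]$, unit integral and vanishing higher moments, and put $v_x(t)=xv(xt)$. Subtracting $w*v_x$ from $w$ does not change $\mathbf A_T$. By Taylor's formula, $\|w-w*v_x\|_{L^1}=O(x^{-3})$. Thus $|\mathbf A_T|\le{\rm const}\cdot T\min(1,x^{-3})$, and (\ref{P}) gives $P_T=O(T^{-2})$.

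Suppose that two non-proportional solutions have $\bmm_1,\bmm_2\in\cH$. The vector $\bmm_1\times\bmm_2$ also solves (\ref{bmt}) and lies in $\cH$. The determinant of these three vectors is $-(\bmm_1\cdot\bmm_2)^2$, which is nonzero by (\ref{mid}). So every solution of (\ref{bmt}) lies in $\cH$. All real solutions are then constant, which gives $\bh\equiv0$, contrary to assumption.

For the last assertion, let $\Gamma(\lambda)=\exp(-\lambda^2-\lambda^{-2})$ for $\lambda<0$ and $\Gamma=0$ for $\lambda\ge0$, so that $\Gamma^2\le|\lambda|^3$. Let $g$ be the Schwartz function such that convolution with $g$ multiplies $\hat f$ by $\Gamma$. The uniform closure $K$ of the translates of $\bh$ is compact. The quantity $J=\int_0^1|g*\bmm|^2d\tau$ depends continuously on the field $\bh'\in K$ and on $\psi(0)$.

Suppose that $J=0$ for some choice of these. The function $g*\bmm$ is entire, by the Gaussian decay of $\Gamma$. So it vanishes identically, and $\bmm\in\cH$. Now $\bh$ is a uniform limit of translates of $\bh'$. A subsequence of the translated solutions converges locally uniformly to a solution in the field $\bh$ with $\bmm\in\cH$, which was excluded. Therefore $J\ge J_0>0$ by compactness. By translation, the integral of $|g*\bmm|^2$ over any unit interval is at least $J_0$.

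Plancherel's theorem gives $P_T\ge\frac43\mu_0^2\int|g*(w(\cdot/T)\bmm)|^2d\tau$. On $|\tau|\le T/2$ the last convolution differs from $g*\bmm$ by a quantity tending to zero uniformly in $\tau$ and $\psi$. This proves I.

We can now describe all the fields in question.

\medskip\noindent
\textbf{II.} \emph{A state of total self-polarization exists if and only if}
\begin{equation}\label{all}
\bh=\im(\chi^\dagger\bsig\dot\chi)+(\chi^\dagger\bsig\chi)\sum_nL_{z_n}(\tau),
\end{equation}
\emph{where $\chi\in\cH$ is a continuously differentiable unit spinor and $z_n$ is an admissible sequence. The self-polarization axis is $\bS=\chi^\dagger\bsig\chi$.}
\medskip

Given (\ref{all}), let $B=e^{i\beta}$ be the Blaschke product of the $z_n$. By (\ref{inv}) and (F2), $\psi=e^{i\beta/2}\chi$ solves (\ref{spin}). Its vector $\bmm[\psi]=B\,\bmm[\chi]$ lies in $\cH$.

Conversely, let $\bmm\in\cH$. Since $|\bmm|=\sqrt2$ on the real axis, the common zeros of the components of $\bmm$, counted with multiplicity, form an admissible sequence. Let $B$ be their Blaschke product. Then $\bmm/B$ is a bounded, continuous, nowhere vanishing null vector in the closed half-plane, holomorphic inside. The map (\ref{m}) is a holomorphic double covering of the nonzero null vectors by the nonzero spinors. The half-plane is simply connected, so $\bmm/B=\bmm[\chi]$ with $\chi$ continuous there and holomorphic inside. By (\ref{mid}), $\chi$ is bounded. On the real axis $\psi=\pm e^{i\beta/2}\chi$ with a constant sign, and (\ref{inv}) yields (\ref{all}).

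The family (\ref{all}) contains arbitrary functions. For instance, take any two smooth functions $f_1,f_2\in\cH$ with a common period and no common real zero. Dividing them by the outer function of modulus $(|f_1|^2+|f_2|^2)^{1/2}$ gives an allowed $\chi$.

Formula (\ref{all}) does not by itself show whether a given field belongs to the family. For the principal types of fields this can be decided from the field alone, as the next four statements show. Let $R_\bn(\phi)$ be the right-handed rotation through $\phi$ about a unit vector $\bn$, and write $q=h_1+ih_2$.

\medskip\noindent
\textbf{III.} \emph{Let $\spec\bh$ be bounded, with $\Lambda=\max\spec\bh$. If $\psi$ is a state of total self-polarization, then the smallest interval containing $\spec\psi$ is $[\nu,\nu+\Lambda]$ for some $\nu\ge0$. If $\spec\bh$ is finite, then $\spec\psi$ lies in a finite set computable from $\bh$. The existence of the state is then equivalent to the nontrivial solvability of a finite homogeneous linear system.}

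\medskip\noindent
\textbf{IV.} \emph{Let $\bh=\sum_{|j|\le N}\bp_je^{ij\omega\tau}$, where $\omega>0$, $N\ge1$ and $\bp_N\ne0$. Put $\mathcal T_\bn\mathbf f=R_\bn(\omega\tau)\mathbf f-\frac12\omega\bn$. A state of total self-polarization exists if and only if}
\begin{equation}\label{nest}
\bh=\mathcal T_{\bn_1}\mathcal T_{\bn_2}\cdots\mathcal T_{\bn_N}\bc,
\qquad \Omega\equiv2|\bc|\ge N\omega ,
\end{equation}
\emph{for some unit vectors $\bn_j$ and a constant vector $\bc$. These vectors are unique, and the self-polarization axis is}
\begin{equation}\label{axis}
\bS=R_{\bn_1}(\omega\tau)\cdots R_{\bn_N}(\omega\tau)\,\bc/|\bc| .
\end{equation}

\noindent
\textbf{V.} \emph{Let $h_3$ be constant, and let $q\not\equiv0$ extend to an entire function; this holds, in particular, if $\spec q$ is bounded. A state of total self-polarization exists if and only if, for some constant $q_0$ and some real $\omega$,}
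\begin{equation}\label{circ}
q=q_0e^{i\omega\tau},\qquad |q_0|^2+h_3(h_3+\omega)\ge0 .
\end{equation}

The last statement concerns the class of fields singled out in \cite{L}, whose Frenet trihedron turns about a fixed axis at a rate proportional to $|\bh|$. These fields have the form
\begin{equation}\label{helix}
\bh=\dot s\,\big[R_\bn(s)\bc-\tfrac12\bn\big],\qquad \dot s>0,\quad \bc\times\bn\ne0 .
\end{equation}
The number $r=2|\bc|$ is the ratio $\dot\Omega/\dot\Omega_0$ of \cite{L}, where the rates were evaluated for constant $\dot s$.

\medskip\noindent
\textbf{VI.} \emph{In the field (\ref{helix}) a state of total self-polarization exists if and only if $r\ge1$ and}
\begin{equation}\label{quant}
\dot s=\gamma+2\sum_nj_nL_{z_n}(\tau),\qquad\gamma\ge0 ,
\end{equation}
\emph{where $j_n$ and $rj_n$ are positive integers, and the distinct points $z_n$, repeated $j_n$ times, form an admissible sequence. In particular, for irrational $r$ the strength of the field must be constant.}

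\section{Total self-polarization in fields of special form}

We prove statements III--VI in turn. For an entire function write $f^*(z)=\overline{f(\bar z)}$. With $D=-i\,d/d\tau$, equation (\ref{spin}) reads
\begin{equation}\label{comp}
(D-h_3)a=q^*b,\qquad (D+h_3)b=qa .
\end{equation}
If $\bh$ is entire, so are $\psi$ and $\bmm$. If in addition $\bmm\in\cH$, its bounded extension to the upper half-plane coincides with this entire function. By (\ref{mid}), $\psi$ is then bounded there too. Thus \emph{in an entire field, $\psi$ is a state of total self-polarization if and only if $a,b\in\cH$.}

\medskip\noindent
\emph{Proof of III.} By (F3) the field is entire, so $\nu=\min\spec\psi\ge0$. The linear combinations of $a$ and $b$ whose spectrum does not contain $\nu$ correspond to a proper subspace of $\mathbb C^2$. After a constant rotation of the axes we may therefore assume that $\min\spec a=\min\spec b=\nu$.

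Equations (\ref{comp}), their conjugates and the identity $aa^*+bb^*=1$ give
\begin{equation}\label{wr}
\frac{d}{dz}\,\frac{b^*}{a}=-\frac{iq^*}{a^2},\qquad
\frac{d}{dz}\,\frac{a^*}{b}=-\frac{iq}{b^2}.
\end{equation}
Apply (F4) to $a$, and take $z$ with $|z|=\rho\notin E$ and $y=\im z\ge0$. On this semicircle, including its ends by continuity,
\[
|a(z)|=e^{-\nu y+o(\rho)},\qquad |q^*(z)|\le{\rm const}\cdot e^{\Lambda y}.
\]
At the ends $|b^*|\le1$, so that $|b^*/a|\le e^{o(\rho)}$ there. Integrate the first equation (\ref{wr}) along the arc from the nearer end to $z$. The imaginary part on this arc does not exceed $y$. We obtain $|b^*/a|\le e^{(\Lambda+2\nu)y+o(\rho)}$, and hence
\begin{equation}\label{type}
|b^*(z)|\le e^{(\Lambda+\nu)y+o(\rho)} .
\end{equation}
This bounds $b$ on the lower semicircle, while on the upper one $|b|\le1$. So $b$ has exponential type at most $\nu+\Lambda$. The second equation (\ref{wr}) gives the same for $a$. By (F3), $\spec\psi\subset[\nu,\nu+\Lambda]$. No shorter interval can contain $\spec\psi$, since (\ref{inv}) would then give $\max\spec\bh<\Lambda$.

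Now let $\spec\bh$ be finite, and choose the axes so that $q\not\equiv0$. Elimination of $b$ from (\ref{comp}) gives
\[
\big[q^*(D+h_3)(D-h_3)-(Dq^*)(D-h_3)-(q^*)^2q\big]a=0 .
\]
The operator is nonzero and is a finite sum $\sum_je^{i\lambda_j\tau}Q_j(D)$. Here $\lambda_0<\lambda_1<\dots$, and the $Q_j$ are nonzero polynomials of degree at most two. With $\delta_j=\lambda_j-\lambda_0$ we have
\begin{equation}\label{rec}
Q_0(\lambda)\hat a(\lambda)=-\sum_{j\ge1}Q_j(\lambda-\delta_j)\,\hat a(\lambda-\delta_j).
\end{equation}
If $\lambda\in\spec a$ and $Q_0(\lambda)\ne0$, then $\lambda-\delta_j\in\spec a$ for some $j\ge1$. This descent stays in $[\nu,\nu+\Lambda]$, so it must stop at a root of $Q_0$. Every point of $\spec a$ therefore has the form
\begin{equation}\label{cand}
\lambda_*+\sum_{j\ge1}l_j\delta_j,\qquad
Q_0(\lambda_*)=0,\quad\lambda_*\ge0,\quad\sum_{j\ge1}l_j\delta_j\le\Lambda ,
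\end{equation}
with non-negative integers $l_j$. This set is finite. Elimination of $a$ gives a similar set for $b$.

A bounded function with finite spectrum is a trigonometric sum. Substituting sums with these frequencies into (\ref{comp}) gives a finite homogeneous linear system for their coefficients. Any nonzero solution of the system has $a,b\in\cH$ and, after normalization, is the required state. This proves III.

\medskip\noindent
\emph{Proof of IV.} Let $\Pi_\pm=\frac12(1\pm\bn\cdot\bsig)$ and
\[
G_\bn=e^{-i\omega\tau/2}\,\Pi_++e^{i\omega\tau/2}\,\Pi_- .
\]
Multiplication by $G_\bn$ takes solutions in a field $\mathbf f$ to solutions in the field $\mathcal T_\bn\mathbf f$. Let $\xi$ be a constant unit spinor polarized along $\bc$. Then
\begin{equation}\label{prod}
\psi=G_{\bn_1}\cdots G_{\bn_N}\,e^{i\Omega\tau/2}\xi
\end{equation}
is a solution in the field (\ref{nest}), with spin vector (\ref{axis}). Its frequencies are at least $(\Omega-N\omega)/2\ge0$. This proves sufficiency.

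Conversely, let $\psi$ be a state of total self-polarization. By I, its translate by one period is also such a state, and so differs from $\psi$ by a constant phase. Together with III this gives
\[
\psi=e^{i\nu\tau}\sum_{j=0}^Nf_je^{ij\omega\tau},\qquad \nu\ge0,\quad f_0\ne0,\quad f_N\ne0 .
\]
The $N$th harmonic of the identity $\psi^\dagger\psi=1$ is $f_0^\dagger f_N=0$. Take for $\bn_1$ the spin direction of $f_0$, so that $\Pi_-f_0=\Pi_+f_N=0$. Then
\[
G_{\bn_1}^{-1}\psi=e^{i(\nu+\omega/2)\tau}\sum_{j=0}^{N-1}\big(\Pi_+f_j+\Pi_-f_{j+1}\big)e^{ij\omega\tau}.
\]
This is a unit spinor of the same form, with $N$ lowered by one and with nonzero extreme coefficients. After $N$ steps we reach $e^{i(\nu+N\omega/2)\tau}\xi$ with constant $\xi$. It solves (\ref{spin}) in the static field $\bc=(\nu+N\omega/2)\,\xi^\dagger\bsig\xi$. A solution determines its field, so (\ref{nest}) holds, with $\Omega=2\nu+N\omega$.

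It remains to recover the vectors from the field. Each $\mathcal T_\bn$ raises the number of the highest harmonic by at most one. For $\bn=\be_3$, the coefficient of $e^{i\omega\tau}$ in $R_\bn(\omega\tau)$ maps every vector to a multiple of $\be_1-i\be_2$. Hence (\ref{nest}) implies
\begin{equation}\label{test}
\bp_N\cdot\bp_N=0,\qquad \bn_1=i\,\frac{\bar\bp_N\times\bp_N}{|\bp_N|^2},
\end{equation}
and the highest harmonic of
\begin{equation}\label{strip}
\mathcal T_{\bn_1}^{-1}\bh=R_{\bn_1}(-\omega\tau)\bh+\tfrac12\omega\bn_1
\end{equation}
has the number $N-1$ exactly. Repeating this step determines $\bn_2,\dots,\bn_N$ and $\bc$. This proves IV.

\medskip
Formulas (\ref{test}) and (\ref{strip}) are a test that requires no integration of the BMT equation. The highest harmonic must be circularly polarized, and passing to the frame that rotates with frequency $\omega$ about its axis must lower $N$ by one. This must happen $N$ times, and the remaining static field must satisfy $2|\bc|\ge N\omega$.

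The extreme Fourier coefficients of (\ref{prod}) are nonzero exactly when $\bn_{j+1}\ne-\bn_j$ for all $j$ and $\bc\times\bn_N\ne0$. By III, these are the conditions for $\bp_N\ne0$. So the totally polarizing fields form a family with $2N+3$ parameters in the $(6N+3)$-dimensional space of fields with $N$ harmonics. For $N=1$ we recover the threshold of \cite{L}, and see that the uniformly rotating fields are the only ones.

\medskip\noindent
\emph{Proof of V.} Let $a,b\in\cH$. Neither vanishes identically, since otherwise (\ref{comp}) would give $q\equiv0$. The left-hand sides of (\ref{comp}) lie in $\cH$, because $h_3$ is constant. Apply (F4) to the denominators in
\[
q=\frac{(D+h_3)b}{a},\qquad q^*=\frac{(D-h_3)a}{b}.
\]
We obtain $|q|,|q^*|\le e^{{\rm const}\cdot\rho}$ on the large upper semicircles whose radii $\rho$ avoid both exceptional sets. So $q$ has exponential type, and its spectrum is bounded. By III, the spectra of $a$ and $b$ are bounded too.

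A differential operator with constant coefficients does not enlarge the spectrum. Hence (F5), applied to (\ref{comp}), gives
\[
\wid a\ge\wid q+\wid b,\qquad \wid b\ge\wid q+\wid a .
\]
It follows that $\wid q=0$, that is, $q=q_0e^{i\omega\tau}$.

If $\omega=0$, the field is static, the state $e^{i|\bh|\tau}\xi$ polarized along $\bh$ lies in $\cH$, and the inequality (\ref{circ}) holds. If $\omega\ne0$, statement IV applies with $N=1$ and $\Omega^2=4|q_0|^2+(2h_3+\omega)^2$. Its condition $\Omega\ge|\omega|$ is the inequality (\ref{circ}). This proves V.

\medskip\noindent
\emph{Proof of VI.} Take $\bn=\be_3$ and $\mathbf t=\bc/|\bc|$. Let $\xi$ be polarized along $\mathbf t$, and put $\bmm_0=\bmm[\xi]$ and $\zeta=e^{irs}$. The general solution is
\[
\psi=e^{-is\sigma_3/2}\big(\alpha_+e^{irs/2}\xi+\alpha_-e^{-irs/2}\tilde\xi\big),
\]
for which
\[
\bmm=R_\bn(s)\big[\alpha_+^2\zeta\,\bmm_0-2\alpha_+\alpha_-\mathbf t-\alpha_-^2\zeta^{-1}\bar\bmm_0\big].
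\]
In particular,
\begin{equation}\label{m3}
m_3=\alpha_+^2A\zeta-2\alpha_+\alpha_-t_3-\alpha_-^2\bar A\zeta^{-1},\qquad A=\bmm_0\cdot\bn\ne0 ,
\end{equation}
so $m_3$ is not constant.

Let $\bmm\in\cH$, and suppose first that $\alpha_+\alpha_-\ne0$. By (F1), the quotients of functions from $\cH$ form a field $\mathcal N$ of functions meromorphic in the upper half-plane, each determined by its boundary values. Since $\dot\bmm\in\cH$, the identities
\[
\bmm\times\dot\bmm=2(\bmm\cdot\bh)\,\bmm,\qquad
\bmm\cdot\bh=-\dot s\,\big(r\alpha_+\alpha_-+\tfrac12m_3\big)
\]
show that $\dot s\in\mathcal N$. Then
\[
2\alpha_+^2A\zeta=m_3+2\alpha_+\alpha_-t_3+\frac{\dot m_3}{ir\dot s}
\]
lies in $\mathcal N$ as well, and (\ref{m3}) holds throughout the half-plane. As $m_3$ is bounded there, so are $\zeta$ and $\zeta^{-1}$. Thus $\zeta,\bar\zeta\in\cH$, and $\zeta$ is constant. This contradicts $\dot s>0$.

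If $\alpha_+=0$, then $e^{-irs}\in\cH$, which (F2) excludes. Hence $\alpha_-=0$. Both components of $\xi$ are nonzero, so $a^2$, $ab$ and $b^2$ are nonzero multiples of
\[
e^{i(r-1)s},\qquad e^{irs},\qquad e^{i(r+1)s}.
\]
The condition $\bmm\in\cH$ means that all three lie in $\cH$. By (F2), the first requires $r\ge1$. The other two require that $r\dot s$ and $(r+1)\dot s$ both have the form given in (F2). Comparison of the poles of their continuations shows that the points $z_n$ are the same, and that their multiplicities are in the ratio $r:(r+1)$. Let $j_n$ be the difference of the two multiplicities. The multiplicities are then $rj_n$ and $(r+1)j_n$, and (\ref{quant}) follows. Conversely, if $r\ge1$ and (\ref{quant}) holds, all three exponentials lie in $\cH$ by (F2). This proves VI.

\section{Examples}

We begin with a plane wave superposed on a constant homogeneous electromagnetic field, for any velocity of the particle. In the rest frame, direct the third axis along the wave vector. The wave is transverse, so $h_3$ is constant. Suppose that the wave has bounded spectrum and zero mean. By V, total self-polarization requires three things:
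\begin{itemize}
\item the wave is monochromatic and circularly polarized;
\item the constant magnetic field in the rest frame has no component across the wave vector;
\item the inequality (\ref{circ}) holds.
\end{itemize}
Together these conditions are sufficient. Any ellipticity, or any second spectral line, destroys the state at every intensity. For a wave with finitely many lines, statement I then shows that every spin state flips at a nonzero mean rate.

The Redmond field consists of a circularly polarized wave and a magnetic field $H_\parallel$ along its wave vector. It was studied in \cite{L} for motion along the field only. For a general velocity, the constant magnetic field in the rest frame has magnitude $|H_\parallel|(1+\mathbf u_\perp^2)^{1/2}$, and its projection on the wave vector has magnitude $|H_\parallel|$. Its transverse part is therefore $|H_\parallel||\mathbf u_\perp|$. So there is no state of total self-polarization for any oblique motion.

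Next consider a totally polarizing field with two harmonics. Put $N=2$, $\bn_1=\be_3$, $\bn_2=\be_1$ and $\bc=\frac12\Omega\be_3$ in (\ref{nest}), and write $\phi=\omega\tau$. Then
\begin{equation}\label{two}
q=\frac\Omega4\big(1-e^{2i\phi}\big)-\frac\omega2e^{i\phi},\qquad
h_3=\frac\Omega2\cos\phi-\frac\omega2 .
\end{equation}
This field is produced by a constant magnetic field, two circularly polarized waves travelling along the third axis, and a linearly polarized wave crossing them. The solution (\ref{prod}) is
\[
\psi=\tfrac12e^{i\Omega\tau/2}\begin{pmatrix}1+e^{-i\phi}\\1-e^{i\phi}\end{pmatrix},
\qquad
\bS=(\sin^2\phi,\,-\sin\phi\cos\phi,\,\cos\phi).
\]
The axis traces a figure of eight on the sphere. The vector $\bmm$ has the frequencies $\Omega+j\omega$, with $|\bmm_j|^2=\frac14,\frac34,\frac18$ for $|j|=0,1,2$. For $\Omega\ge2\omega$, formula (\ref{W}) gives
\begin{equation}
W_{\bS\to-\bS}=0,\qquad
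W_{-\bS\to\bS}=\frac{2\mu_0^2}{3u^0}\,\Omega\,(4\Omega^2+15\omega^2).
\end{equation}
For $\omega\le\Omega<2\omega$ the reverse transition is open, with $W_{\bS\to-\bS}=\mu_0^2(2\omega-\Omega)^3/6u^0$.

We turn to pulses. Suppose that $\bh$ decreases at least exponentially as $\tau\to+\infty$ or as $\tau\to-\infty$. By (\ref{bmt}), $\bmm$ approaches a constant vector exponentially fast. If $\bmm\in\cH$, the logarithmic integral in (F1) shows that $\bmm$ equals this constant. Then $\psi$ is constant and $\bh\equiv0$. Thus Gaussian pulses, hyperbolic-secant pulses and pulses of finite duration never have a state of total self-polarization.

Pulses with power-law tails can have one. For a field of fixed direction, $\bh=h_3\be_3$, the functions $a^2$ and $b^2$ are multiples of $\exp(\pm2i\int h_3d\tau)$. By I and (F2) the condition is $\pm h_3=\gamma/2+\sum L_{z_n}$. These are the Lorentzian pulses of \cite{LLL,KKL}.

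A field of varying direction is given by the single-cycle plane wave
\begin{equation}\label{pulse}
q=\frac{d\,\tau_0}{(\tau+i\tau_0)^2},\qquad h_3=0,\qquad d,\tau_0>0 .
\end{equation}
It has the form (\ref{helix}), with
\[
e^{is}=\frac{\tau-i\tau_0}{\tau+i\tau_0},\qquad \dot s=2L_{i\tau_0},\qquad
\bc=\tfrac12(d,0,1),\qquad r=\sqrt{1+d^2}.
\]
By VI, a state free of radiative spin flip exists in this wave if and only if $r$ is an integer, that is,
\begin{equation}
d=\sqrt3,\ \sqrt8,\ \sqrt{15},\ \dots
\end{equation}
The profile (\ref{pulse}) is rational. So the hypothesis in V that $q$ is entire cannot be weakened to analyticity in a strip about the real axis.

\section{Conclusions}

The question of when a state of total self-polarization exists, left open in \cite{L}, has been answered within the same quasi-classical description. The state is unique when it exists, and the bounded continuous fields that possess it are exactly those of the form (\ref{all}). For any finite superposition of monochromatic fields, both its existence and its axis are found by finite algebra. For $N$ harmonics of one frequency the fields are the nested rotations (\ref{nest}), and the threshold is $\Omega\ge N\omega$.

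Two physical consequences follow. First, the circularly polarized monochromatic wave is the only nonconstant plane wave with bounded spectrum that polarizes the particle totally, although crossed waves give totally polarizing fields with any number of harmonics. Second, total self-polarization excludes the generation of higher harmonics. The amplitude of emission without spin flip is the Fourier transform of $\psi^\dagger\bsig\psi$. By III, a totally polarized particle therefore emits no photon whose rest-frame energy exceeds the highest frequency $\Lambda$ of the field, at any intensity for which the description is valid. The photons emitted in spin flips from the opposite state have energies in $[2\nu,2\nu+2\Lambda]$.

We have not considered recoil or higher orders in the coupling to radiation. In periodic fields that fail the test, the degree of partial polarization must still be found from the Floquet solutions through (\ref{W}).

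\end{document}
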